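\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\IM}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Ratios of Macdonald functions and the maximum principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
For real $\nu$, the ratio $K_{\nu+1}/K_\nu$ of Macdonald functions is the sum
of a Stieltjes transform and a rational function built from the zeros of
$K_\nu$. We give a short proof of this formula of Hamana and Matsumoto by
applying the maximum principle to the argument of $K_\nu$, after the zeros
have been divided out. The proof covers all real orders and needs neither
contour integrals nor estimates of the ratio. It also yields
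Macdonald's theorem on the number of zeros, which the earlier proofs quote.
\end{abstract}

\section{Introduction}

\noindent
Quotients of modified Bessel functions arise as Laplace transforms in many
problems on Brownian motion. The first hitting times of Bessel processes
(cf.\ \cite{Kent}) and the mean volume of the Wiener sausage (cf.\ \cite{H})
are two examples, and both lead to the ratio $K_{\nu+1}/K_\nu$ of Macdonald
functions. Ismail~\cite{I} studied the complete monotonicity of such quotients
through their integral representations.

Hamana and Matsumoto~\cite[Theorem 2.1]{HM} decomposed $K_{\nu+1}/K_\nu$, for
every real $\nu$, into partial fractions over the zeros of $K_\nu$ and an
integral over the half line. From this they computed the L\'evy measures of the
hitting times and the mean volume of the sausage in even dimensions. They
attribute the case of integer order to Zavolzhenskii and Terskov~\cite{ZT}
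and that of half-odd order to Hamana~\cite{H}. An equivalent formula, written
for the logarithmic derivative of the Hankel function, had been obtained by
Alpert, Greengard and Hagstrom~\cite[Theorem 4.1 and Lemma 4.2]{AGH} in
their work on nonreflecting boundary conditions. See also
\cite[Remark 2.3]{WWZ}.

Both \cite{AGH} and \cite{HM} apply the residue theorem in a slit plane. The
argument of \cite{AGH}, with a single keyhole contour, is the simplest earlier
proof known to us. A proof of this kind has to estimate the ratio on small and
large circles, pass to the limit in the contour integrals, and set aside the
orders for which a pole lies on the slit. Moreover, both papers quote
Macdonald's count of the zeros, whose proof is a further contour argument
(cf.\ \cite[\S15.7]{W}).

Our aim is to remove these steps. We divide $z^{|\nu|}e^zK_\nu(z)$ by the
polynomial with the same zeros and look at the argument of the quotient. It is
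harmonic in the upper half plane, zero on the positive axis and monotone on the
negative axis. Such a function is a superposition of the angles $\arg(z+x)$,
$x>0$, by the maximum principle, and one differentiation gives the
decomposition. Only the leading terms of $K_\nu$ itself at $0$ and $\infty$ are
used. The convergence of the integral follows from the monotonicity, and the
number of zeros is read off from the limit of the argument at infinity.

The ingredients are classical. Recovering a function from its boundary argument
is the idea behind the exponential representation of Aronszajn and
Donoghue~\cite{AD}. It is a standard tool for generalized gamma convolutions
(cf.\ \cite{B}), and Bakan and Hedenmalm~\cite{BH} use it for a hypergeometric
function. Following the argument of $K_\nu$ along the slit is also how the zeros
are counted in \cite[\S15.7]{W}, and the continuation formula and the Wronskian
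play the same part here as in \cite{AGH,HM}. What we contribute is the
observation that this one function gives the whole theorem.

Section 2 contains the decomposition and its proof. In Section 3 we count the
zeros.

\section{Decomposition of the ratio}

\noindent
Let $D=\{z\neq0\,;\,|\arg z|<\pi\}$ and
$H=\{z\neq0\,;\,0\leqq\arg z\leqq\pi\}$. On the negative axis, functions take
the values obtained by analytic continuation from above.

We first list the standard facts to be used
(cf.\ \cite[\S\S10.25--10.37]{NIST}). Let $\mu\geqq0$. The functions $I_\mu$ and
$K_\mu$ are positive on $(0,\infty)$, so that
$K_\mu(\bar z)=\overline{K_\mu(z)}$ in $D$. For $z\in H$,
\begin{align}
&K_\mu(z)\sim\sqrt{\frac\pi{2z}}\,e^{-z}\quad\text{as $z\to\infty$},
\label{inf}\\
&z^\mu K_\mu(z)\sim
\begin{cases}
2^{\mu-1}\varGamma(\mu)&\text{if $\mu>0$,}\\
-\log z&\text{if $\mu=0$}
\end{cases}
\quad\text{as $z\to0$}.
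\label{zero}
\end{align}
In \cite[10.25.3]{NIST}, \eqref{inf} is part of the definition of $K_\mu$.
For $x>0$,
\begin{align}
&K_\mu(e^{i\pi}x)=e^{-i\pi\mu}K_\mu(x)-i\pi I_\mu(x),
\label{cont}\\
&K_\mu(x)I_\mu'(x)-K_\mu'(x)I_\mu(x)=\frac1x.
\label{wr}
\end{align}
Finally, for $\nu\in\mathbb R$,
\begin{equation}
K_\nu(z)=K_{|\nu|}(z),\qquad
K_\nu'(z)=\frac\nu zK_\nu(z)-K_{\nu+1}(z).
\label{rec}
\end{equation}

By \eqref{inf} and \eqref{zero}, the zeros of $K_\nu$ in $H$ stay away from $0$
and $\infty$. Hence, by symmetry, $K_\nu$ has finitely many zeros with
$-\pi<\arg z\leqq\pi$. We denote them by $z_{\nu,1},\dots,z_{\nu,N(\nu)}$; as in
\cite{HM}, a negative zero is included and counted once. They are simple,
because $K_\nu$ is a nonzero solution of a second order linear equation which is
regular for $z\neq0$. None of them is positive, and the non-real ones occur in
conjugate pairs.

\begin{thm}\label{main}
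Let $\nu\in\mathbb R$ and $\nu^+=\max\{\nu,0\}$, and let $w\in D$ satisfy
$K_\nu(w)\neq0$. For $\mu\geqq0$ and $x>0$ write
\[
G_\mu(x)=K_\mu(x)^2+\pi^2I_\mu(x)^2+2\pi\sin(\pi\mu)K_\mu(x)I_\mu(x).
\]
{\rm (1)} If $\nu-1/2\in\mathbb Z$, then
\begin{equation}
\frac{K_{\nu+1}(w)}{K_\nu(w)}=1+\frac{2\nu^+}w
+\sum_{j=1}^{N(\nu)}\frac1{z_{\nu,j}-w}.
\label{half}
\end{equation}
{\rm (2)} If $\nu-1/2\notin\mathbb Z$, then
\begin{equation}
\frac{K_{\nu+1}(w)}{K_\nu(w)}=1+\frac{2\nu^+}w
+\sum_{j=1}^{N(\nu)}\frac1{z_{\nu,j}-w}
+\cos(\pi\nu)\int_0^\infty\frac{dx}{x(x+w)G_{|\nu|}(x)},
\label{gen}
\end{equation}
and the integral converges absolutely.
\end{thm}

The sums are empty exactly when $|\nu|<3/2$, as we show in
Proposition~\ref{count}. Thus \eqref{half} and \eqref{gen} comprise all four
formulae of \cite[Theorem 2.1]{HM}.

Fix $\nu$, put $\mu=|\nu|$ and $\beta=\mu-1/2-N(\nu)$, and set
\[
P(z)=\prod_{j=1}^{N(\nu)}(z-z_{\nu,j}),\qquad
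f(z)=\frac{z^\mu e^zK_\mu(z)}{P(z)}.
\]
The polynomial $P$ is real, and it is positive on $[0,\infty)$. The function $f$
is analytic and nonzero at every point of $D\cup H$, and it is positive on
$(0,\infty)$. Since $H$ is simply connected, there is a continuous branch of
$\log f$ on $H$ which is real on $(0,\infty)$. We put
\[
v(z)=\IM\log f(z),\quad z\in H,\qquad\theta(x)=v(-x),\quad x>0.
\]
The proof rests on two lemmas. The first finds the boundary values of $v$, and
the second recovers $f$ from them.

\begin{lemma}\label{boundary}
{\rm (1)} In $H$ we have $v(z)\to0$ as $z\to0$ and $v(z)-\beta\arg z\to0$ as
$z\to\infty$. In particular, $\theta(0+)=0$ and $\theta(\infty)=\pi\beta$.

\noindent
{\rm (2)} If $\cos(\pi\mu)=0$, then $\theta\equiv0$. Otherwise, for every $x>0$,
we have $P(-x)\neq0$, $f(-x)\notin\mathbb R$, $G_\mu(x)>0$ and
\[
\theta'(x)=-\frac{\pi\cos(\pi\mu)}{xG_\mu(x)}.
\]
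\end{lemma}

\begin{proof}
By \eqref{zero} and \eqref{inf}, $f(z)/|f(z)|\to1$ as $z\to0$ and
$z^{-\beta}f(z)\to\sqrt{\pi/2}$ as $z\to\infty$. So the limits in (1) hold modulo
$2\pi$. They hold as stated because $v$ and $v-\beta\arg z$ are continuous and
vanish on $(0,\infty)$, and the sets $H\cap\{|z|<r\}$ and $H\cap\{|z|>r\}$ are
connected.

By \eqref{cont}, we have $P(-x)f(-x)=x^\mu e^{-x}A(x)$, where
\[
A(x)=K_\mu(x)+\pi\sin(\pi\mu)I_\mu(x)-i\pi\cos(\pi\mu)I_\mu(x),
\qquad|A(x)|^2=G_\mu(x).
\]
If $\cos(\pi\mu)=0$, then $f$ is real on the negative axis (by continuity, also
at a zero of $P$). Thus $\theta$ takes its values in $\pi\mathbb Z$, and
$\theta\equiv0$ by (1). Otherwise $A(x)$ is never real, which gives the first
three claims. As $\theta-\arg A$ is then constant, \eqref{wr} yields
\[
\theta'=\frac{\IM(A'\bar A)}{|A|^2}
=-\pi\cos(\pi\mu)\frac{K_\mu I_\mu'-K_\mu'I_\mu}{G_\mu}
=-\frac{\pi\cos(\pi\mu)}{xG_\mu}.\qedhere
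\]
\end{proof}

\begin{lemma}\label{recover}
The function $\theta'$ is integrable on $(0,\infty)$, and
\begin{equation}
\frac{f'(w)}{f(w)}=\frac1\pi\int_0^\infty\frac{\theta'(x)}{x+w}\,dx,
\quad w\in D.
\label{logder}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{boundary}, $\theta$ is monotone from $0$ to $\pi\beta$. Hence
$\theta'$ is integrable, with integral $\pi\beta$. Let
\[
g(z)=\frac1\pi\int_0^\infty\log\frac{z+x}{1+x}\,\theta'(x)\,dx,\quad z\in D.
\]
The logarithm is bounded in $x$, locally uniformly in $z$, so $g$ is holomorphic
and $g'(w)$ is the right hand side of \eqref{logder}. In the open upper half
plane the imaginary part of $g$ is
\[
u(z)=\frac1\pi\int_0^\infty\arg(z+x)\,\theta'(x)\,dx,
\]
and this formula defines $u$ on all of $H$. Since $0\leqq\arg(z+x)\leqq\pi$,
dominated convergence shows that $u$ is continuous on $H$, that $u(z)\to0$ as
$z\to0$, and that
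\[
u(z)-\beta\arg z
=\frac1\pi\int_0^\infty\{\arg(z+x)-\arg z\}\,\theta'(x)\,dx\to0
\quad\text{as $z\to\infty$}.
\]
Furthermore, for $y>0$,
\[
u(y)=0=v(y),\qquad u(-y)=\int_0^y\theta'(x)\,dx=v(-y).
\]
Therefore the harmonic function $v-u=\IM(\log f-g)$ tends to $0$ at every
boundary point of the upper half plane, including $0$ and $\infty$. It vanishes
by the maximum principle, so $\log f-g$ is constant. This proves
\eqref{logder} for $\IM w>0$, and then on $D$ by the identity theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The definition of $f$, together with \eqref{rec} and $\mu+\nu=2\nu^+$, gives
\[
\frac{f'(w)}{f(w)}=1+\frac{2\nu^+}w
+\sum_{j=1}^{N(\nu)}\frac1{z_{\nu,j}-w}-\frac{K_{\nu+1}(w)}{K_\nu(w)}.
\]
Compare this with \eqref{logder} and insert the value of $\theta'$ from
Lemma~\ref{boundary}.
\end{proof}

\begin{remark}
The proof also gives the factorization $f=f(1)e^g$ on $D$. This is the form of
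the theorem from which the L\'evy measures are computed in
\cite[Section 3]{HM}.
\end{remark}

\begin{remark}
The input \eqref{inf} is itself elementary. Rotating the path in the usual
integral for $K_\mu$ (cf.\ \cite[p.206]{W}) and continuing analytically in $z$,
we get, for $z\in H$,
\[
\sqrt{\frac{2z}\pi}\,e^zK_\mu(z)=\frac1{\varGamma(\mu+1/2)}
\int_0^{\infty e^{i\pi/4}}e^{-t}t^{\mu-1/2}
\Bigl(1+\frac t{2z}\Bigr)^{\mu-1/2}dt.
\]
Here $|\arg(t/z)|\leqq3\pi/4$, so $1/\sqrt2\leqq|1+t/(2z)|\leqq1+|t|$ for
$|z|\geqq1$, and \eqref{inf} follows by dominated convergence.
\end{remark}

\section{The number of zeros}

\noindent
No information on the value of $N(\nu)$ was used in the proof of
Theorem~\ref{main}. Macdonald's theorem (cf.\ \cite[\S15.7]{W}) is in fact a
consequence of Lemma~\ref{boundary}.

\begin{prop}\label{count}
If $\nu-1/2\in\mathbb Z$, then $N(\nu)=|\nu|-1/2$. Otherwise $N(\nu)$ is the even
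integer nearest to $|\nu|-1/2$. In particular, $N(\nu)=0$ if and only if
$|\nu|<3/2$.
\end{prop}

\begin{proof}
In the first case $\pi\beta=\theta(\infty)=0$. In the second case $P$ has no real
zero, so $N(\nu)$ is even. Moreover $f(-x)$ is never real, so $\theta$ avoids
$\pi\mathbb Z$ on $(0,\infty)$. Since $\theta(0+)=0$, it follows that
$|\theta|<\pi$, and hence $|\beta|\leqq1$. As $\beta=|\nu|-1/2-N(\nu)$ is not an
integer, we have $|\beta|<1$.
\end{proof}

\begin{remark}
For $\nu-1/2\notin\mathbb Z$, the equality $\int_0^\infty\theta'(x)\,dx=\pi\beta$
reads
\[
\cos(\pi\nu)\int_0^\infty\frac{dx}{xG_{|\nu|}(x)}=N(\nu)-|\nu|+\frac12
\]
(cf.\ \cite[Section 6]{HM}). With this identity and \eqref{rec}, formula
\eqref{gen} becomes
\[
\frac{wK_\nu'(w)}{K_\nu(w)}=-w-\frac12
+\sum_{j=1}^{N(\nu)}\frac{z_{\nu,j}}{w-z_{\nu,j}}
+\cos(\pi\nu)\int_0^\infty\frac{dx}{(x+w)G_{|\nu|}(x)},
\]
which is the formula of \cite{AGH} after a rotation of the variable.
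\end{remark}

\end{document}
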